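\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\R}{\mathbb{R}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\poly}{\mathrm{poly}}

\begin{document}
\title{Complexity of Finding Local Minimizers\\ in Unconstrained $L_q$-$L_p$ Minimization}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study local minimizers of $\|Ax-b\|_q^q+\lambda\|x\|_p^p$ and of its smoothed version, for fixed $0<p<1$, $q\ge1$ and $\lambda>0$. Chen, Ge, Wang and Ye proved that global minimization of both functions is strongly NP-hard. We show that it is already strongly NP-hard to decide whether a nonzero local minimizer, or a nonzero stationary point, exists. For the smoothed function with $q>1$, it is strongly NP-hard to approximate any local minimizer at all. For the unsmoothed function with $1<q<2$ or $q\ge3$, it is strongly NP-hard to approximate a local minimizer that is no worse than a given starting point. The last two results are for rational parameters, and their ranges of $q$ cannot be enlarged unless NP${}={}$coNP.
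\end{abstract}

\section{Introduction}

This paper is concerned with local solutions of the problem
\begin{equation}\label{P}
\mbox{Minimize}_x\quad f(x):=\|Ax-b\|_q^q+\lambda\sum_{i=1}^n(|x_i|+\epsilon)^p,
\end{equation}
where $A\in\mathbb Q^{m\times n}$ and $b\in\mathbb Q^m$ are the input, and $0<p<1$, $q\ge1$, $\lambda>0$, $\epsilon\ge0$ are fixed. The case $\epsilon=0$ is the $L_q$-$L_p$ problem of variable selection and sparse reconstruction. The case $\epsilon>0$ is its smoothed version.

Chen, Ge, Wang and Ye \cite{CGWY} proved that finding a global minimizer of (\ref{P}) is strongly NP-hard for all these parameters, and for $p=\epsilon=0$. The linearly constrained problem had been treated in \cite{GJY}. Later work extended the theorem to general losses and concave penalties, and to additive errors of order $m^{c_1}n^{c_2}$ with $c_1+c_2<1$ \cite{CGWWYY,CYW}. For $p=0$, multiplicative inapproximability is known as well \cite{ABSS,AK,FKT}.

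All these results concern the global minimum, and the usual response to them is to settle for a local one. This is the route proposed in \cite{CGWY}, where sparsity bounds are proved for every local minimizer with $f(x)\le f(0)$ when $q=2$ and $\epsilon=0$. Algorithms with iteration bounds for approximate stationary points are given in \cite{BCY,GHH}. However, for $\epsilon=0$ the origin is always a local minimizer \cite{CXY}, and it is useless as an estimator. The question is whether a different one can be found.

We show that the theorem of \cite{CGWY} remains true, for all $p,q,\lambda,\epsilon$ above, with ``global minimizer'' replaced by ``nonzero local minimizer'' or ``nonzero stationary point''. In fact, it is strongly NP-hard to tell whether $\min f$ is an arbitrarily small constant fraction of $f(0)$, or $f$ increases strictly along every ray from the origin.

That result exploits the possible absence of a nonzero local minimizer. A stronger kind of hardness concerns the following task of local descent, which always has a solution.
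\begin{quote}
{\sc Local}: given rational $A$, $b$, $x^0$ and $\Delta>0$, find a point within distance $\Delta$ of a local minimizer $x^*$ of (\ref{P}) with $f(x^*)\le f(x^0)$.
\end{quote}
We determine exactly when {\sc Local} is NP-hard, for rational $p,q,\lambda,\epsilon$ and $\epsilon^p$. In the table, ``hard'' means strongly NP-hard even with $\Delta=1$, and ``no'' means not NP-hard unless NP${}={}$coNP.
\begin{center}
\begin{tabular}{c|cccc}
 & $q=1$ & $1<q<2$ & $2\le q<3$ & $q\ge3$\\ \hline
$\epsilon=0$ & no & hard & no & hard\\
$\epsilon>0$ & no & hard & hard & hard
\end{tabular}
\end{center}
The hardness in the second row holds without the condition $f(x^*)\le f(x^0)$. In particular, for least squares it is the smoothing that makes local descent NP-hard.

The closest earlier work on local minimizers is that of Ahmadi and Zhang \cite{AZ}, who proved that finding one is NP-hard for a quadratic function over a polytope. Testing a given point had been shown to be hard by Murty and Kabadi \cite{MK}; see \cite{KMSV} for a recent result of the same type for trigonometric polynomials. From \cite{AZ} we take the use of a Motzkin--Straus matrix with a half-integer threshold, and from \cite{MK,AZ} the substitution $v=y^2$. The difficulty here is that all nonconvexity must come from one prescribed separable penalty, and that $f$ must be controlled on the whole space. The entries ``no'' build on a fourth-derivative argument of Hu, Li, Meng and Yang \cite{HLMY}, who showed that local minimizers are nondegenerate when $q=2$ and $\epsilon=0$.

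Section 2 treats nonzero local minimizers. Sections 3 and 4 prove the hardness of {\sc Local} for $\epsilon>0$ and $\epsilon=0$, respectively. Section 5 deals with the remaining values of $q$.

Throughout, $\|\cdot\|$ is the Euclidean or spectral norm, $\one$ is the all-ones vector, $x^-=\max(-x,0)$ componentwise, and $0^0=0$. We call $x$ \emph{stationary} if $\|A\cdot-b\|_q^q$ has a subgradient $g$ at $x$ with $g_i+\lambda p\,{\rm sign}(x_i)(|x_i|+\epsilon)^{p-1}=0$ whenever $x_i\ne0$. Every local minimizer is stationary. All our reductions produce numerators and denominators of polynomial magnitude.

\section{Finding a nonzero local minimizer is strongly NP-hard}

\begin{theorem}\label{thm:cold}
Fix real $0<p<1$, $q\ge1$, $\lambda>0$, $\epsilon\ge0$ and $0<\delta<1$. It is strongly NP-hard to distinguish between the following cases.
\begin{description}
\item{(1)} $\min f\le\delta f(0)$ and $f(0)>0$, so that every global minimizer is nonzero.
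\item{(2)} $f$ is strictly increasing on every ray from the origin, and $0$ is its only stationary point.
\end{description}
For $p=\epsilon=0$ the same holds with (2) replaced by: $0$ is the unique global minimizer.
\end{theorem}

We reduce from Label Cover. An instance consists of a bipartite graph $(U,V,E)$ in which all vertices of $U$ have the same degree, an alphabet $\Sigma$, and maps $\pi_e:\Sigma\to\Sigma$ for $e\in E$. Its value is the largest fraction of edges $e=(u,v)$ with $\pi_e(\ell(u))=\ell(v)$, over all labelings $\ell:U\cup V\to\Sigma$. For every $\gamma>0$ there is a $\Sigma$ for which it is NP-hard to distinguish value $1$ from value at most $\gamma$ \cite{ALMSS,Raz,Feige}.

We encode labelings by linear equations, in the manner of \cite{ABSS}. Let $N=|U|$, and for $\xi\in\R^{U\times\Sigma}$ put $s(\xi)=N^{-1}\sum_{u,a}\xi_{u,a}$. Let $B\xi$ be the list of the linear forms
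\[
\sum_a\xi_{u,a}-s(\xi)\qquad\mbox{and}\qquad
\sum_{a:\,\pi_e(a)=a'}\xi_{u,a}-\sum_{a:\,\pi_{e'}(a)=a'}\xi_{u',a},
\]
taken over all $u\in U$, and over all $a'\in\Sigma$ and pairs of edges $e=(u,v)$, $e'=(u',v)$, respectively. We begin with a lemma on approximate solutions of $B\xi=0$.

\begin{lemma}\label{lem:lc}
For $0\le p<1$ and $C\ge1$ there is $\gamma>0$ with the following property, valid for every $\Sigma$ and all $\theta>0$ small enough in terms of $p,C,\Sigma$. If the value is at most $\gamma$, $s(\xi)=1$ and $\|B\xi\|_\infty\le\theta$, then $\sum_{i:\,|\xi_i|\ge\theta}|\xi_i|^p\ge CN$.
\end{lemma}
\begin{proof}
Choose $\tau>0$ with $2C\tau^{1-p}\le1/8$. Let $K=2C\tau^{-p}$, $\gamma<1/(2K^2)$ and $\theta\le\min\{\tau,1/(8|\Sigma|)\}$. Suppose that the conclusion fails. Then at least half of the vertices $u\in U$ are \emph{light}, meaning that their coordinates contribute at most $2C$ to the sum. For light $u$, the list $S_u=\{a:|\xi_{u,a}|\ge\tau\}$ has at most $K$ elements, and
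\begin{equation}\label{tail}
\sum_{a\notin S_u}|\xi_{u,a}|\le2C\tau^{1-p}+|\Sigma|\theta\le1/4 .
\end{equation}
For each $v$ with a light neighbor, fix an edge $e=(u,v)$ with $u$ light and put $S_v=\pi_e(S_u)$. For every edge $e'=(u',v)$,
\[
\sum_{a:\,\pi_{e'}(a)\in S_v}\xi_{u',a}\ \ge\sum_{a:\,\pi_e(a)\in S_v}\xi_{u,a}-|\Sigma|\theta\ \ge\ 1-\theta-\frac14-|\Sigma|\theta\ \ge\ \frac12 .
\]
If $u'$ is light, (\ref{tail}) shows that some $a\in S_{u'}$ has $\pi_{e'}(a)\in S_v$. Labels drawn uniformly from the lists therefore satisfy an expected fraction at least $1/(2K^2)>\gamma$ of the edges, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:cold}]
Let $\bar p=p$ if $p>0$ and $\bar p=1$ otherwise. Apply Lemma \ref{lem:lc} with $C=(4q/\bar p)(2/\delta+1/\lambda)$, taking $\theta^{1-p}\le1/C$. Fix an integer $R\ge1$ with $\epsilon\le R\theta$ and $|\Sigma|\epsilon^p\le R^p$. Put $H=\lceil2\lambda R^p/\delta\rceil N$ and $W=\lceil C/\theta^2\rceil N$. Repeating each row $H$ times gives the instance
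\[
f(x)=H|1-s(\xi)|^q+H\|WB\xi\|_q^q+\lambda\sum_i(|x_i|+\epsilon)^p,\qquad\xi=x/R .
\]
If some labeling satisfies all edges, let $\xi$ be the indicator vector of its labels on $U$. Then $s(\xi)=1$, $B\xi=0$, and $f(x)\le\lambda NR^p+\lambda N|\Sigma|\epsilon^p\le\delta H\le\delta f(0)$.

Now suppose that the value is at most $\gamma$. Define $\omega(0)=0$ and $\omega(t)=Rt(Rt+\epsilon)^{p-1}$ for $t>0$. Then $\omega$ is nondecreasing, $\omega(t)/t$ is nonincreasing, and $\omega(t)\ge(Rt)^p/2$ for $t\ge\theta$. Write $\sigma=s(\xi)$ and $\Omega=\sum_i\omega(|\xi_i|)$. We claim that
\begin{equation}\label{claim}
0<\sigma\le1,\quad\|WB\xi\|_\infty<1\quad\Longrightarrow\quad
\Omega\ge\tfrac12CR^pN\sigma\ge\frac{2qH\sigma}{\lambda\bar p}.
\end{equation}
The last inequality follows from the choice of $C$. For the first there are three cases.
\begin{itemize}
\item If $\|B\xi\|_\infty\le\theta\sigma$, apply Lemma \ref{lem:lc} to $\xi/\sigma$ and use $\omega(\sigma t)\ge\sigma\omega(t)$.
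\item If $\|\xi\|_\infty\le\theta$, then $\Omega\ge\|\xi\|_1\,\omega(\theta)/\theta\ge\frac12N\sigma R^p\theta^{p-1}\ge\frac12CR^pN\sigma$.
\item Otherwise $\sigma<1/(W\theta)\le\theta/(CN)$, while $\Omega\ge\omega(\theta)\ge\frac12R^p\theta$.
\end{itemize}

Let $p>0$ and $x\ne0$. The left derivative of $t\mapsto f(tx)$ at $t=1$ is
\[
D=D_1+qH\|WB\xi\|_q^q+\lambda p\,\Omega,
\]
where $D_1$ comes from $H|1-t\sigma|^q$ and $\Omega>0$. We have $D_1\ge0$ unless $0<\sigma\le1$, and in that case $D_1\ge-qH\sigma$. This deficit is covered by the second term if $\|WB\xi\|_\infty\ge1$, and by (\ref{claim}) otherwise. Hence $D>0$ for every $x\ne0$. Since $D\le0$ at a stationary point, (2) follows.

Let $p=\epsilon=0$ and $x\ne0$. Then $f(x)-f(0)=H(|1-\sigma|^q-1)+H\|WB\xi\|_q^q+\lambda\Omega$. This is positive for $\sigma\le0$. For $0<\sigma\le1$ it is positive by (\ref{claim}), because the first term is at least $-H\min\{1,q\sigma\}$. For $\sigma>1$ we have $f(x)\ge f(x/\sigma)>f(0)$.
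\end{proof}

\noindent{\bf Remark 1}\, For $q=2$ and $\epsilon=0$, an explicit $\beta(1)$ is given in \cite{CGWY} such that $0$ is the unique global minimizer when $\lambda\ge\beta(1)$. In case (1) our good point has zero loss, so it beats the origin for every parameter below $\lambda/\delta$. Thus the true threshold is NP-hard to approximate within any constant factor.

\section{Every local minimizer of the smoothed problem is hard to find}

For $\epsilon>0$ the origin need not be a local minimizer, and the word ``nonzero'' can be dropped. From now on $p,q,\lambda,\epsilon$ are rational and $0<p<1$.

\begin{theorem}\label{thm:smooth}
Let $q>1$ and $\epsilon>0$, with $\epsilon^p$ rational. It is strongly NP-hard to distinguish the case in which $0$ is the only local minimizer of (\ref{P}) from the case in which every local minimizer has norm greater than $2$. Hence it is strongly NP-hard to find a point within distance $1$ of a local minimizer.
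\end{theorem}

Here and in Section 4 we reduce from the problem of deciding whether a graph on $N$ vertices has an independent set of size $k$, where $2\le k\le N$. The letters $c,C$ denote positive constants depending only on $p,q,\lambda,\epsilon$. Parameters of a reduction that are called large or small are chosen in turn, each as a fixed power of $N$. If $A_0$ is the adjacency matrix, put
\[
M=(2k-1)(I+2A_0)-2\,\one\one^T .
\]

\begin{lemma}\label{lem:M}
Every principal submatrix $M_T$ has least eigenvalue at least $1$ or at most $-1$. If $S$ is an independent set of size $k$, then $\one_S^TM\one_S=-k$. If there is no such set, then $x^TMx\ge\|x\|^2/k$ for all $x\ge0$.
\end{lemma}
\begin{proof}
If $T$ contains an edge $ij$, then $e_i-e_j$ has Rayleigh quotient $-(2k-1)$. Otherwise the least eigenvalue is the odd integer $2k-1-2|T|$, with eigenvector $\one_T$. For the last claim, the Motzkin--Straus theorem \cite{MS} gives $x^T(I+A_0)x\ge(\one^Tx)^2/(k-1)$ for $x\ge0$. Thus $x^TMx\ge(\one^Tx)^2/(k-1)$.
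\end{proof}

A \emph{row} is a term $w|\ell(x)|^q$ with $\ell$ rational affine and $w>0$ rational. Such weights are allowed in (\ref{P}): if $q=q_1/q_2$ and $w=w_1/w_2$, the term is the sum of $w_1w_2^{q_1-1}$ copies of $|\ell(x)/w_2^{q_2}|^q$. We ignore additive constants in $f$, and we write
\[
\psi_r(t)=|1+t|^r+|1-t|^r-2,\qquad E_r(t)=\psi_r(t)-r(r-1)t^2 .
\]
A rational symmetric matrix $Q$ equals $\sum_vw_vvv^T$, where $v=e_i+{\rm sign}(Q_{ij})e_j$ has weight $|Q_{ij}|$ for $i<j$, and $v=e_i$ has weight $Q_{ii}-\sum_{j\ne i}|Q_{ij}|$. The function
\[
\Psi_Q(x)=\frac1{2q(q-1)}\sum_vw_v\,\psi_q(v^Tx)
\]
has gradient $0$ and Hessian $Q$ at the origin. Its third derivatives are at most $\poly(N)\|Q\|$ on $\|x\|_\infty\le1/4$. It is a sum of rows when the weights are nonnegative, that is, when $Q$ is diagonally dominant with nonnegative diagonal.

\begin{proof}[Proof of Theorem \ref{thm:smooth}]
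Let $\varphi(t)=\lambda(t+\epsilon)^p$. The numbers $\kappa=\varphi'(0)$ and $\chi=-\varphi''(0)$ are positive and rational. Put $\rho_0=5\kappa\sqrt N/\chi$. Take $\eta$ so small that $Q=\chi I+\eta M$ is diagonally dominant and $\eta(\|M\|+1)<\min\{\chi/2,\kappa/\rho_0\}$. We use the convex loss
\[
\mathcal L(x)=s\Big|1-\frac{\kappa\,\one^Tx}{qs}\Big|^q+s^2\Psi_Q(x/s).
\]
Then $\nabla\mathcal L(0)=-\kappa\one$. For large $s$, we have $\|\nabla^2\mathcal L(x)-Q\|\le\eta/(2k)$ on $\|x\|\le\rho_0$.

Let $x$ be a local minimizer of $f$. The penalty is $\kappa$-Lipschitz in each coordinate, so $\|\nabla\mathcal L(x)-\nabla\mathcal L(0)\|\le2\kappa\sqrt N$. If $\|x\|>\rho_0$, convexity along the ray through $x$ would make this norm at least $\chi\rho_0/2$, which is larger. Hence $\|x\|\le\rho_0$. If $x_i<0$, then
\[
\partial_if(x)\le-\kappa+\chi x_i+\eta(\|M\|+1)\rho_0-\varphi'(|x_i|)<0,
\]
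which is impossible. Hence $x\ge0$.

On $\{x\ge0,\ \|x\|\le\rho_0\}$, the function $f$ is the restriction of a smooth function whose gradient vanishes at $0$. Its Hessian is
\[
\nabla^2f(x)=\eta M+(\nabla^2\mathcal L(x)-Q)+{\rm diag}(\varphi''(x_i)+\chi),\qquad0\le\varphi''(x_i)+\chi\le\varphi'''(0)x_i .
\]
Suppose there is no independent set of size $k$. By Lemma \ref{lem:M},
\[
x^T\nabla f(x)=\int_0^1x^T\nabla^2f(tx)x\,dt\ge\frac{\eta}{2k}\|x\|^2 .
\]
So no $x\ne0$ is a local minimizer. Since $f$ is coercive, $0$ is one.

Suppose there is such a set $S$. For $\|x\|\le\rho:=\min\{\rho_0,\eta/(4\varphi'''(0))\}$, the Hessian is within $\eta/2$ of $\eta M$. Thus $f$ decreases from $0$ along $\one_S$. Let $x\ge0$ be a nonzero point of this ball, with support $T$. If $M_T\succeq I$, then $x^T\nabla f(x)>0$ as above. Otherwise the Hessian on $T$ has a negative eigenvalue. So there is no local minimizer within distance $\rho$ of the origin.

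Finally, add together more than $4/\rho^2$ copies of $f$ in disjoint variables. A local minimizer of the sum is a local minimizer in each copy, so $\rho$ is replaced by $2$.
\end{proof}

\noindent{\bf Remark 2}\, For $q=2$ these designs are almost orthogonal, since $\|2A^TA-\chi I\|$ can be made smaller than any fixed power of $1/N$. By comparison, $2A^TA\succeq\chi I$ makes $f$ convex. The rationality of $\epsilon^p$ holds for $\epsilon=1$ and for a dense set of $\epsilon$. For other $\epsilon$ the proof applies if $A$ may contain rational multiples of the constant $\epsilon^p$; the weights in $\Psi_Q$ can simply be rounded.

\section{A starting point does not help when $1<q<2$ or $q\ge3$}

\begin{theorem}\label{thm:warm}
Let $\epsilon=0$, and let $1<q<2$ or $q\ge3$. It is strongly NP-hard to distinguish the case in which $\one$ is the unique global minimizer of (\ref{P}) from the case in which no local minimizer lies within distance $2$ of $\one$. Hence {\sc Local} is strongly NP-hard, even with $x^0=\one$ and $\Delta=1$.
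\end{theorem}

The penalty now has infinite slope at zero, so the construction of Section 3 is unavailable. For $q\ne3$ we replace each nonnegative variable by the square of a free one. This requires a global minimum with vanishing second derivative, which the next two lemmas provide. When $q<2$ the loss grows more slowly than a quadratic, and many scales have to be combined.

\begin{lemma}\label{lem:flat}
Let $1<q<2$ or $q>3$. There is a finite sum $h(t)=\sum_ja_j\psi_q(\alpha_jt)+\sum_jb_j\psi_p(\beta_jt)$, with positive rational $a_j,\alpha_j,b_j,\beta_j$, such that $h''(0)=0$ and $h(t)\ge c\min\{t^4,1\}$.
\end{lemma}
\begin{proof}
For $0<r<2$ we have $|E_r(t)|\le C\min\{t^4,t^2\}$. Also, for $|t|\ne1$,
\begin{equation}\label{Epp}
E_q''(t)=q(q-1)\big(|1+t|^{q-2}+|1-t|^{q-2}-2\big).
\end{equation}
If $q>3$, this is positive for $t\ne0$, and $E_q(t)\ge c\min\{t^4,|t|^3\}$. Put $a=p(1-p)/(q(q-1)\alpha^2)$. Then $h(t)=a\psi_q(\alpha t)+\psi_p(t)=aE_q(\alpha t)+E_p(t)$ works for a large integer $\alpha$.

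Let $1<q<2$. For $0<r<2<\sigma<4$ we have
\begin{equation}\label{mellin}
\int_0^\infty\frac{E_r(u)}{u^{\sigma+1}}\,du=\sqrt\pi\,
\frac{\Gamma(-\frac\sigma2)\,\Gamma(\frac{r+1}2)\,\Gamma(\frac{\sigma-r}2)}
{\Gamma(\frac{1+\sigma}2)\,\Gamma(-\frac r2)\,\Gamma(\frac{r+1-\sigma}2)} .
\end{equation}
Indeed, the left side equals
\[
\int_0^1\frac{E_r(u)}{u^{\sigma+1}}\,du+\int_1^\infty\frac{\psi_r(u)+2}{u^{\sigma+1}}\,du-\frac2\sigma-\frac{r(r-1)}{\sigma-2},
\]
which is meromorphic on $-1<{\rm Re}\,r<{\rm Re}\,\sigma<4$. For $-1<r<\sigma<0$ this expression is $\int_{\R}|u|^{-\sigma-1}|1-u|^r\,du$. That integral is the right side of (\ref{mellin}) by the Riesz composition formula \cite[Ch.~I]{Landkof}, and analytic continuation gives (\ref{mellin}). The right side is positive when $r+1<\sigma<r+3$, because exactly two of its factors are then negative.

Fix $q+1<\sigma<\tau<p+3$. By (\ref{Epp}), $E_q$ is first convex and then concave on $(0,\infty)$, so it changes sign once, from $+$ to $-$. The function $E_p$ is negative on $(0,1]$ by the binomial series and increases on $[1,\infty)$, so it changes sign once, from $-$ to $+$. Moreover $E_q(u)\sim cu^4$ at $0$ and $E_p(u)\sim cu^2$ at infinity. With the positivity of (\ref{mellin}), this gives for all $t>0$
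\begin{equation}\label{partial}
\int_0^t\frac{E_q(u)}{u^{\sigma+1}}\,du\ge c\min\{t,1\}^{4-\sigma},\qquad
\int_t^\infty\frac{E_p(u)}{u^{\tau+1}}\,du\ge c\max\{t,1\}^{2-\tau}.
\end{equation}
For $S>1$ let $m_\sigma(t)=\min\{t^4,t^\sigma,S^{\sigma-2}t^2\}$, define $m_\tau$ likewise, and put
\[
I_q(t)=\int_1^SE_q(t/s)s^{\sigma-1}ds=t^\sigma\!\int_{t/S}^t\frac{E_q(u)}{u^{\sigma+1}}\,du,\qquad
I_p(t)=\int_1^SE_p(t/s)s^{\tau-1}ds=t^\tau\!\int_{t/S}^t\frac{E_p(u)}{u^{\tau+1}}\,du .
\]
Then $|I_q|\le Cm_\sigma$ and $|I_p|\le Cm_\tau$, uniformly in $S$. The first integrand in (\ref{partial}) contributes at most $C(t/S)^{4-\sigma}$ over $(0,t/S)$, and the second at most $Ct^{2-\tau}$ over $(t,\infty)$. Hence there is a constant $K\ge1$ such that, for $S\ge K^2$,
\[
I_q(t)\ge c\,m_\sigma(t)\quad\mbox{for }t\le S/K,\qquad I_p(t)\ge c\,m_\tau(t)\quad\mbox{for }t\ge K .
\]
Let $\beta=S^{-(\tau-\sigma)/2}$. As $S\to\infty$, the ratio $\beta m_\tau/m_\sigma$ tends uniformly to $0$ on $t\le K$ and to $\infty$ on $t\ge S/K$. In between, $I_q$ and $I_p$ are both positive. So for one large $S$ we have $I_q+\beta I_p\ge c\min\{t^4,t^2\}$.

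For $r=p,q$, the quotient $E_r(t/s)/\min\{t^4,t^2\}$ extends continuously to $(s,t)\in[1,S]\times[0,\infty]$. We may therefore pass to finite sums with positive rational nodes and weights:
\[
\sum_ja_jE_q(\alpha_jt)+\sum_jb_jE_p(\beta_jt)\ge c\min\{t^4,t^2\}.
\]
The left side is $h_0(t)+\nu t^2$, where $h_0$ is the same sum with $\psi$ in place of $E$, and $\nu$ is rational. Letting $t\to\infty$ shows that $\nu>0$. For a large integer $D$, take
\[
h(t)=h_0(t)+\frac{\nu D^2}{q(q-1)}\,\psi_q(t/D).
\]
Then $h''(0)=0$. For $|t|\le D$ we have $E_q(t/D)\ge0$, so $h(t)\ge h_0(t)+\nu t^2$. For $|t|\ge D$ we have $h(t)\ge cD^2-2\sum_jb_j\ge1$.
\end{proof}

In (\ref{P}) the penalty applies only to coordinates, so the terms $\psi_p(\beta_jt)$ need auxiliary variables. Call a function of $z$ \emph{realizable} if it equals $\min_wg(z,w)-g(0,0)$, where
\begin{itemize}
\item $g$ is $\lambda\sum_j|1+w_j|^p$ plus a sum of rows whose affine forms equal $1$ at the origin;
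\item $w=0$ is the unique global minimizer of $g(0,\cdot)$, and $\nabla^2_{ww}g(0,0)\succ0$.
\end{itemize}
The list $w$ may be empty. Since $g$ is coercive in $w$ uniformly in $z$, a realizable function is continuous and bounded below. By the implicit function theorem, near the origin the only solution of $\nabla_wg=0$ is the minimizer $w(z)$, and the function is analytic with rational Taylor coefficients at $0$. Realizability is preserved by sums and by rational linear substitutions.

\begin{lemma}\label{lem:real}
Let $1<q<2$ or $q>3$. There is an even realizable function $\Phi$ on $\R$ with $\Phi''(0)=0$ and $\Phi(t)\ge c\min\{t^4,1\}$.
\end{lemma}
\begin{proof}
For an integer $K$, let
\[
P_K(t)=\min_w\Big\{\lambda|1+w|^p+\frac{\lambda p}q|1-w+t|^q+K\psi_q(w-t)\Big\}-\lambda-\frac{\lambda p}q .
\]
At $t=0$ the sum of the first two terms has derivative $0$ at $w=0$, and falls below its value there by at most $C\min\{w^2,1\}$. Since $\psi_q(w)\ge c\min\{w^2,1\}$, the function $P_K$ is realizable for large $K$.

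As $K\to\infty$, the minimizers tend to $t$, and $P_K(t)\to\lambda(|1+t|^p-1)$ locally uniformly. Near $0$ the convergence holds in $C^4$. To see this, divide the stationarity equation by $K$. The implicit function theorem shows that $w-t$ is $1/K$ times an analytic function of $(t,1/K)$.

Scale $h$ so that each $b_j/\lambda$ is an integer. Replace $\lambda\psi_p(\beta_jt)$ by $P_K(\beta_jt)+P_K(-\beta_jt)$, and change $a_1$ by a rational $o(1)$ so that the second derivative at $0$ vanishes again. For large $K$ the lower bound survives. Near $0$ this follows from evenness and $C^4$ convergence, and on the rest of a compact interval from uniform convergence. For large $|t|$ it holds because $\psi_q\to\infty$ and $P_K\ge-C$.
\end{proof}

We can now build a function of two variables with a flat valley along a parabola. On that parabola $u\ge0$, so $u$ plays the role of a nonnegative variable.

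\begin{lemma}\label{lem:G}
Let $1<q<2$ or $q>3$. There are positive rationals $a,a_0,\mu$ and a function
\[
G(u,y)=\lambda|1-u+y|^p+\lambda|1-u-y|^p-2\lambda+a_0\psi_q(u)+(\mbox{a realizable function}),
\]
even in $y$, with the following properties in the variables $(u,v)$, $v=y^2$. It is analytic near the origin, where $G=a(u-\mu v)^2+O(\|(u,v)\|^3)$. Moreover $G\ge c\min\{\|(u,v)\|^3,1\}$ everywhere.
\end{lemma}
\begin{proof}
Let $\alpha=(1-p)/(q-1)$, and for an integer $K_1$ put
\[
g(t)=\lambda(|1+t|^p-1)+\frac{\lambda p}{q\alpha}(|1-\alpha t|^q-1)+K_1\Phi(t)=c_3t^3+c_4t^4+\cdots.
\]
The linear and quadratic terms cancel, and $6c_3=\lambda p(1-p)(q-p)/(q-1)>0$. For large $K_1$ we have $g(y)+g(-y)\ge c\min\{y^4,1\}$, and in particular $c_4>0$. Put $a=9c_3^2/(2c_4)$, $\mu=2c_4/(3c_3)$ and $a_0=a/(2q(q-1))$. For an integer $\beta\ne0$, the function
\[
R(u)=a_0\psi_q(u)+\frac{a_0}{3\beta^2}\big(2|1+\beta u|^q+|1-2\beta u|^q-3\big)=au^2-\frac{a(q-2)\beta}6u^3+O(u^4)
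\]
is convex and nonnegative. Let $G_0(u,y)=g(-u+y)+g(-u-y)+R(u)$. It is even in $y$, and so analytic in $(u,v)$ near the origin. Its quadratic part is
\[
au^2-6c_3uv+2c_4v^2=a(u-\mu v)^2 .
\]
Choose $\beta$ so that its cubic part is positive at $(\mu,1)$. Then $G_0\ge c\|(u,v)\|^3$ near the origin in the half-plane $v\ge0$. The cubic part gives this in a narrow cone about $(\mu,1)$, and the quadratic part gives it elsewhere.

Since $G_0$ is coercive, the set $\{G_0\le0\}\setminus\{0\}$ is compact. It misses the line $u=0$. Hence $G=G_0+K_2\Phi(u)$ is positive away from the origin for a large integer $K_2$. The added term is nonnegative and $O(u^4)$, so all the claims follow.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:warm} for $q\ne3$]
By taking disjoint copies as before, it suffices to obtain an inverse polynomial distance $\rho$ in place of $2$. Consider
\[
F=\sum_{i=1}^NG(u_i,y_i)+\eta\,\Psi_M(u).
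\]
For small $\eta$, the negative weights in $\eta\Psi_M$ are absorbed by the terms $a_0\psi_q(u_i)$. So $F$ comes from an instance $f$ of (\ref{P}), whose coordinates are the numbers $1-u_i\pm y_i$ and the auxiliary $1+w_j$. Precisely, $F=\min_wf-f(\one)$. We regard $F$ as a function of $\xi=(u,v)\in\R^N\times\R^N_+$, and write $G_i=G(u_i,y_i)$.

Suppose there is no independent set of size $k$. Splitting $u$ into its positive and negative parts, Lemma \ref{lem:M} gives $u^TMu\ge\|u\|^2/(2k)-\poly(N)\|u^-\|^2$. Hence there is an inverse polynomial $r$, independent of $\eta$, such that on $\|\xi\|_\infty\le r$
\[
\Psi_M(u)\ge-\poly(N)\|u^-\|^2\qquad\mbox{and}\qquad G_i\ge c\,(u_i^-)^2 .
\]
For small $\eta$ we get $F\ge\frac12\sum_iG_i$ on this cube. Outside it, $\sum_iG_i\ge cr^3$, and
\[
\Psi_M(u)\ge-\poly(N)\sum_i\psi_q(u_i)\ge-\poly(N)\Big(1+\sum_iG_i\Big).
\]
So for small $\eta$ we have $F>0$ whenever $\xi\ne0$. At $\xi=0$ the only minimizing $w$ is $0$. Thus $\one$ is the unique global minimizer of $f$.

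Suppose there is such a set $S$. A local minimizer of $f$ near $\one$ has $w$ equal to its minimizing value, and so gives a local minimizer $\xi$ of $F$ near $0$. We have $\nabla F(0)=0$, and the Hessian form at $0$ is
\[
2a\|u-\mu v\|^2+\eta\,u^TMu .
\]
It is negative at $(\one_S,\one_S/\mu)$, so $\xi\ne0$. Let $T$ be the support of the $v$-part of $\xi$, and restrict $F$ to the subspace where $v_i=0$ for $i\notin T$. There $\xi$ is an unconstrained local minimizer.

If $M_T$ has an eigenvalue at most $-1$ with eigenvector $d$, extended by zeros, the Rayleigh quotient of the form at $(d,d/\mu)$ is at most $-c\eta$. Otherwise $T$ is empty or $M_T\succeq I$. The form on the subspace is then at least
\[
2a\|u_T-\mu v_T\|^2+\big(2a-\eta\,\poly(N)\big)\|u_{T^c}\|^2+\frac\eta2\|u_T\|^2\ \ge\ c\eta\,\|(u,v)\|^2 .
\]
The third derivatives of $F$ are polynomially bounded near $0$, so both estimates persist on a ball of inverse polynomial radius. If $\xi$ lies in this ball, the first contradicts the second order necessary condition. The second makes the restriction strictly convex with two stationary points, $0$ and $\xi$, which is also impossible.
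\end{proof}

For $q=3$ the rows are piecewise cubic, and we use a homogeneous function of degree three.

\begin{proof}[Proof of Theorem \ref{thm:warm} for $q=3$]
Write $x=\one+y$. For a large $K$, put
\[
F_0(y)=(\one^Ty)\,y^TMy+K\sum_i(y_i^-)^3 .
\]
Then $F_0(y)-\frac K2\sum_i|y_i|^3$ is a cubic form. By polarization it equals $\sum_j\gamma_j(v_j^Ty)^3$, with rational $\gamma_j>0$ and integer vectors satisfying $\|v_j\|_1\le3$.

For a large $s$, take the rows $\frac{sK}2|y_i|^3$ and $\gamma_js^{-5}|1+s^2v_j^Ty|^3$. Let $\ell$ be the gradient at $y=0$ of these rows plus the penalty, and add the row $s|1-\ell^Ty/(3s)|^3$. The gradient at $0$ now vanishes. The Hessian is $-Q$, where $Q=\lambda p(1-p)I+O(\poly(N)/s)$ is diagonally dominant. Add the rows of $\Psi_Q(y)$. Since $|t|^3\ge t^3$, the resulting instance satisfies
\[
f(\one+y)-f(\one)\ge sF_0(y)+e(y),\qquad\mbox{with equality for }\|y\|\le s^{-3}.
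\]
Here $e$ is the remainder of the penalty after its second order Taylor polynomial, minus $(\ell^Ty)^3/(27s^2)$. Thus $|e(y)|\le C\|y\|^3$ everywhere, while $\|\nabla e\|\le C\|y\|^2$ and $\|\nabla^2e\|\le C\|y\|$ near $0$.

Suppose there is no independent set of size $k$. On the unit sphere, the first term of $F_0$ is at least $1/(2k)$ when $\|y^-\|$ is below a suitable inverse polynomial. Otherwise the second term dominates, for large $K$. So $F_0(y)\ge\|y\|^3/(2k)$, and for large $s$ the point $\one$ is the unique global minimizer.

Suppose there is such a set $S$. Then $F_0(\one_S)=-k^2$, so $y=0$ is not a local minimizer. Assume that $y$ is one, with $0<\|y\|<s^{-3}$, and let $d=y/\|y\|$ and $\sigma=\one^Td$. By homogeneity,
\[
\nabla F_0(d)=(d^TMd)\one+2\sigma Md-3K(d^-)^2=O(1/s),\qquad\nabla^2F_0(d)\succeq-(C/s)I,
\]
where the square is componentwise. Write $o(1)$ for quantities that $K$ and $s$ make smaller than any prescribed inverse polynomial. The first relation bounds $K(d_i^-)^2$ by a polynomial independent of $K$. So $\|d^-\|=o(1)$, $K\sum_i(d_i^-)^3=o(1)$ and $\sigma\ge1-o(1)$. Euler's identity gives $F_0(d)=o(1)$, and hence $d^TMd=o(1)$.

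On $T=\{i:d_i>0\}$ we now get $(Md)_T=o(1)$ and $M_Td_T=o(1)$. By Lemma \ref{lem:M}, $M_T$ has an eigenvalue at most $-1$. But the corresponding block of $\nabla^2F_0(d)$ is $2\sigma M_T+o(1)$, a contradiction. Taking disjoint copies completes the proof.
\end{proof}

\section{The ranges of $q$ are best possible}

For the remaining parameters we show that a nearly global minimizer can be certified to lie close to a local minimizer. We do not claim an algorithm for finding the certificate.

\begin{theorem}\label{thm:sharp}
Let $q=1$ and $\epsilon\ge0$, or let $2\le q<3$ and $\epsilon=0$. Every instance of {\sc Local} has a correct output with a certificate of polynomial size that can be verified in polynomial time. Hence {\sc Local} is not NP-hard unless NP${}={}$coNP.
\end{theorem}
\begin{proof}
The last sentence follows as in \cite{MP}: a nondeterministic machine can guess and verify the answers to all queries of a reduction.

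Let $a_j^T$ be the rows of $A$. We choose numbers $Z,\Lambda,1/\eta$ in this order, each a sufficiently large power of $2$ of polynomial bit length. If $f(x^0)\le\min f+\eta$, let $x=x^0$. Otherwise let $x$ be a rational approximation of a global minimizer, with the same support and with $f(x)\le\min f+\eta/2$. In both cases $f(x)\le f(x^0)$ can be verified, and
\begin{equation}\label{near}
f(x)\le\min f+\eta .
\end{equation}
The output is $x$. When $\epsilon=0$, we restrict $f$ and the $a_j$ to the support of $x$. A local minimizer of the restriction is a local minimizer of $f$, because the penalty has infinite slope at zero. If the support is empty, nothing more is needed.

\emph{Case $q=1$.} The function $f$ is strictly concave on each cell cut out by the hyperplanes $a_j^Tx=b_j$ and $x_i=0$. A global minimizer is therefore a vertex, and we use it exactly. So the size of $x$ is polynomial, independently of $\eta$. For large $Z$ and $\|d\|_\infty=1$, the segment from $x$ to $x+d/Z$ stays in one cell, and $f$ has second derivative at most $-cZ^{-2}$ in the direction $d$ along it. By (\ref{near}), the directional derivative satisfies
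\[
f'(x;d)\ge cZ^{-3}-\eta Z\ge Z^{-4}.
\]
Now $f'(x;\cdot)$ is convex and piecewise linear. After rounding its coefficients, its positivity on $\|d\|_\infty=1$ is verified by at most $2n$ linear programs. This proves that $x$ is a local minimizer.

\emph{Case $2\le q<3$.} Let $r_j=a_j^Tx-b_j$ and $H=\nabla^2f(x)$. We may assume $m,n,\|a_j\|,|r_j|\le Z$ and $2/Z\le|x_i|\le Z$. For a global minimizer, the bounds on $x_i$ follow from $f\le f(0)$ and from stationarity.

Among the $m+1$ numbers $\min\{\Delta,1\}\Lambda^{-2l-1}$, $0\le l\le m$, there is a $\rho$ such that no $|r_j|$ lies in $(\rho/\Lambda,\rho\Lambda)$. Let $J=\{j:|r_j|\le\rho/\Lambda\}$ if $q>2$, and $J=\emptyset$ if $q=2$. Let $A_J$ consist of the rows in $J$, and put $\theta=Z^{-15m-9}$. The certificate is $\rho$. The verifier checks the bounds and the gap just stated, together with
\begin{equation}\label{cert}
\|\nabla f(x)\|\le\frac{\rho^{q-1}}\Lambda,\qquad H\succeq-\frac{\rho^{q-2}}\Lambda I,\qquad H+\rho^{q-2}A_J^TA_J\succeq\theta\rho^{q-2}I .
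\end{equation}

These conditions are sufficient. For $\|d\|=\rho$ we have
\[
f(x+d)-f(x)=\nabla f(x)^Td+\tfrac12d^THd+\|A_Jd\|_q^q+O\big(\poly(Z)\rho^q\Lambda^{-\gamma}\big),
\]
where $\gamma=\min\{q-2,3-q\}$ if $q>2$ and $\gamma=1$ if $q=2$. For rows in $J$ this uses $|r_j|\le\rho/\Lambda$. For the other rows and the penalty it is Taylor's theorem. By (\ref{cert}), either $d^THd\ge\theta\rho^q/2$ or $\|A_Jd\|^2\ge\theta\rho^2/2$. For large $\Lambda$, both alternatives give $f(x+d)>f(x)$. So the ball of radius $\rho\le\Delta$ about $x$ contains a local minimizer of value at most $f(x)$.

It remains to show that (\ref{cert}) holds with a factor $2$ to spare, so that polynomial precision suffices to check it. The first two conditions follow from (\ref{near}) for small $\eta$. Indeed, within distance $1/Z$ of $x$ the Hessian is bounded and H\"older continuous, with constants $\poly(Z)$. For the third, let $\|d\|=1$ and $0<t\le1/Z$. Applying (\ref{near}) at $x\pm td$ gives
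\begin{equation}\label{second}
-2\eta\le t^2d^THd+\sum_j|r_j|^qE_q\Big(\frac{t\,a_j^Td}{r_j}\Big)+\lambda\sum_i|x_i|^pE_p\Big(\frac{td_i}{x_i}\Big),
\end{equation}
where terms with $r_j=0$ are understood as limits. The binomial series shows that $E_p(u)\le-cu^4$ for $|u|\le1$, and the same holds for $E_q$ if $2<q<3$. By (\ref{Epp}), $E_q(u)\le2|u|^q$ for all $u$.

If $q=2$, then $E_q=0$, and $t=1/Z$ gives $H\succeq Z^{-8}I$. Let $q>2$. There is an $s\in\{1,Z^{-5},\dots,Z^{-5m}\}$ such that no $|a_j^Td|$ lies in $(sZ^{-5},s)$. Call row $j$ \emph{active} if $|a_j^Td|\ge s$. If a row of $J$ is active, then $\|A_Jd\|^2\ge Z^{-10m}$. Together with the second condition, this gives the third in the direction $d$.

Otherwise, let $t$ be the minimum of $1/Z$ and of $|r_j|/|a_j^Td|$ over the active rows. Then $t\ge\rho$. In (\ref{second}), the active rows and the penalty contribute nonpositive terms. If an active row attains the minimum, it contributes at most $-c(st)^q$. If $t=1/Z$, the penalty contributes at most $-cZ^{-7}t^q$. The inactive rows contribute at most $2m(stZ^{-5})^q\le2Z^{-9}(st)^q$. Hence $t^2d^THd\ge Z^{-8}(st)^q-2\eta$, and for small $\eta$ we obtain $d^THd\ge2\theta\rho^{q-2}$.
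\end{proof}

Theorems \ref{thm:smooth}, \ref{thm:warm} and \ref{thm:sharp} together establish the table in the introduction.

\end{document}
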